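\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\gp}{\mathrm{gp}}
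\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\sol}{{\scriptscriptstyle\blacksquare}}
\newcommand{\X}{\mathord{-}}
\newcommand{\Cat}[1]{\mathsf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Perf}{Perf}

\title{Solidified \texorpdfstring{\(K\)}{K}-theory via homotopification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aoki proved that solidifying algebraic \(K\)-theory
  yields operator \(K\)-theory for Banach algebras
  and semitopological \(K\)-theory for associative algebras.
  We give one short argument for both results:
  Homotopification does not change the solidification,
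  and in both cases the homotopification is already discrete.
  The argument also covers all real or complex linear stable categories,
  a case that Aoki left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let \(\FF\) be \(\RR\) or~\(\CC\)
and let \(A\) be a Banach algebra over~\(\FF\).
We write \(K\) for nonconnective algebraic \(K\)-theory
and \(K^{\cn}\) for its connective cover.
As \(S\) ranges over extremally disconnected sets,
the spectra \(K(\C(S;A))\) form a condensed spectrum,
which we denote by \(K(A)\);
we define \(K^{\cn}(A)\) likewise.
It is noted in~\cite[Lecture~X]{Analytic}
that the solidification of \(K(\CC)\) is~\(\ku\).
Aoki~\cite{Aoki} showed that
solidification \((\X)^{\sol}\) recovers
the operator \(K\)-theory \(K^{\tp}(A)\) in general:

\begin{Theorem}[Aoki]\label{ban}
  For a Banach algebra~\(A\) over~\(\FF\),
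  the condensed spectra \(K^{\cn}(A)^{\sol}\)
  and \(K(A)^{\sol}[\beta^{-1}]\) are discrete,
  and there are canonical equivalences
  \begin{equation*}
    K^{\cn}(A)^{\sol}\simeq\tau_{\geq0}K^{\tp}(A),
    \qquad
    K(A)^{\sol}[\beta^{-1}]\simeq K^{\tp}(A).
  \end{equation*}
  Here \(\beta\) is a generator of \(\pi_{8}\ko\) if \(\FF=\RR\)
  and of \(\pi_{2}\ku\) if \(\FF=\CC\).
\end{Theorem}

The second main result of~\cite{Aoki}
concerns an associative \(\FF\)-algebra~\(A\) with no topology.
In this setting,
\(K(A)\) denotes the condensed spectrum
\(S\mapsto K(A\otimes_{\FF}\C(S;\FF))\),
and the role of~\(K^{\tp}\) is played by
the semitopological \(K\)-theory
\begin{equation*}
  K^{\st}(A)=\lvert K(A\otimes_{\FF}\C(\Delta^{\bullet};\FF))\rvert
\end{equation*}
of Friedlander--Walker~\cite{FW} and Blanc~\cite{Blanc}.
Both definitions make sense for linear categories as well.

\begin{Theorem}\label{alg}
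  Let \(A\) be an associative \(\FF\)-algebra
  or, more generally,
  a small \(\FF\)-linear stable \(\infty\)-category.
  Then \(K(A)^{\sol}\) is the discrete spectrum \(K^{\st}(A)\),
  naturally in~\(A\).
\end{Theorem}

For algebras, this is again Aoki's theorem.
The case of arbitrary categories
is left open in~\cite[Remark~5.11]{Aoki}.

In this paper,
we deduce both theorems from one observation.
Each of the condensed spectra above
is the restriction of a presheaf~\(F\) defined on all compacta,
so we can form its homotopification
\(LF=\lvert F(\X\times\Delta^{\bullet})\rvert\).
Since solidification contracts the interval,
it inverts the map \(F\to LF\).
Hence, if \(LF\) happens to be discrete
on extremally disconnected sets,
it \emph{is} the solidification.
Whether this happens is a question about germs of continuous maps,
and it involves no solid mathematics.
For \(K\)-theory, it comes down to the following fact:
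If a continuous family of maps from a simplex to a vector space
has one member that lands in a given open set,
then the nearby members land there too.

\begin{remark}\label{compare}
  The proof in~\cite{Aoki} computes the solidification
  by resolving \(K\)-theory into free condensed spectra.
  For this it constructs
  a Breen--Deligne resolution of \(\E_{\infty}\)-monoids
  and treats the terms using shape theory and hypercovers.
  It then reaches negative degrees in Theorem~\ref{alg}
  by the fundamental theorem of \(K\)-theory.
  For Theorem~\ref{ban},
  it establishes excision
  using theorems of Goodwillie and Land--Tamme,
  and it inverts~\(\beta\)
  using the connectivity of \(K(\RR)\) from~\cite{AokiC}.
  None of these is needed here.
  Beyond the formal properties of solidification,
  our only condensed input is
  Clausen--Scholze's computation for \([0,1]\).
\end{remark}

\begin{remark}\label{credit}
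  Our contribution is the criterion of Theorem~\ref{criterion}
  and the way we verify it;
  several of the individual steps have precedents.
  The construction~\(L\) and
  the proof of Proposition~\ref{homotopy}
  follow Morel--Voevodsky~\cite[Section~2.3]{MV}.
  The criterion is modeled on the fact that
  homotopification makes a sheaf on manifolds constant;
  see Bunke--Nikolaus--V\"olkl~\cite{BNV}.
  Aoki also uses~\(L\),
  in~\cite[Section~5]{Aoki},
  but only at the point,
  to identify a solidification already known to be discrete.
  Lemma~\ref{stalk} is an elementary form
  of~\cite[Proposition~2.13]{Aoki},
  and Lemma~\ref{bott} adapts~\cite[Lemma~6.8]{Aoki}.
  The reduction to affine varieties in Section~\ref{s:st}
  is the idea behind Blanc's definition;
  see also Antieau--Heller~\cite[Section~2]{AH}.
  Finally, Proposition~\ref{vect} amounts to
  the simplicial description and the continuity of operator \(K\)-theory.
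  Both are well known
  (see Aretz--Stehouwer~\cite[Theorem~A]{AS} for a recent account),
  and we prove what we need of them.
\end{remark}

\subsection*{Organization}

Section~\ref{s:bg} fixes notation
and lists the facts about solid spectra that we use.
We establish the criterion in Section~\ref{s:crit}.
We then apply it to obtain Theorems~\ref{alg} and~\ref{ban}
in Sections~\ref{s:st} and~\ref{s:op}, respectively.

\section{Background on solid spectra}\label{s:bg}

In this section,
we recall the foundational material,
which is due to Clausen--Scholze.

\subsection{Recollection: condensed spectra}

We write \(\Cat{Cpt}\) for the category of compacta,
i.e., compact Hausdorff spaces.\footnote{As usual,
  we bound their cardinality
  by an uncountable strong limit cardinal~\(\kappa\).
  Our arguments work for every such~\(\kappa\).
  They show that certain maps to discrete spectra
  become equivalences under \(\Map(\X,M)\) for solid~\(M\).
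  For a given~\(M\), this can be tested at any large enough~\(\kappa\),
  so the results also hold without a cutoff.}
A \emph{presheaf} is a functor out of \(\Cat{Cpt}^{\op}\).
Colimits and tensor products of presheaves are formed objectwise.
For a topological space~\(Y\),
we write \(j(Y)\) for the presheaf of sets \(\C(\X;Y)\).
We write \(\Sph[\X]\) for \(\Sigma^{\infty}_{+}\).

We call a presheaf of spectra \emph{additive}
if it sends finite disjoint unions to products.
A \emph{condensed spectrum} is an additive functor
defined only on extremally disconnected sets.
Limits, colimits, and truncations of condensed spectra
are computed objectwise.
Restricting a presheaf~\(F\) to extremally disconnected sets
and sheafifying gives a condensed spectrum~\(F^{\con}\).
The functor \((\X)^{\con}\) is symmetric monoidal and preserves colimits.
On additive presheaves, it is just restriction.

A condensed spectrum is \emph{discrete}
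if it is the constant sheaf on a spectrum~\(D\).
In that case,
\(\pi_{n}\) of its value at~\(S\)
is the group of locally constant functions \(S\to\pi_{n}D\).
We identify spectra with discrete condensed spectra;
these are closed under colimits.

\subsection{Recollection: solidification}

A condensed spectrum is \emph{solid}
if its homotopy groups are solid abelian groups.

\begin{theorem}[Clausen--Scholze]\label{cs}
  The following hold:
  \begin{enumerate}
    \item\label{i:adj}
      Solid spectra are closed under limits and colimits.
      Their inclusion into condensed spectra
      has a left adjoint \((\X)^{\sol}\),
      which is symmetric monoidal for the solid tensor product.
    \item\label{i:dis}
      Discrete spectra are solid.
    \item\label{i:int}
      The projection \(\Sph[[0,1]]\to\Sph\)
      becomes an equivalence after solidification.
  \end{enumerate}
\end{theorem}

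See~\cite[Lectures~V and~VI]{Condensed} for the theory over~\(\ZZ\)
and~\cite[Lecture~XII]{Analytic} or~\cite[Section~1.2]{CK}
for the passage to~\(\Sph\).
Statement~\eqref{i:int} is proven over~\(\ZZ\)
in~\cite[Example~6.5]{Condensed},
and it lifts to~\(\Sph\) as follows.
The cofiber~\(Q\) of \(\Sph[[0,1]]\to\Sph\) is connective.
The case of~\(\ZZ\) says that \(\Map(Q,M)\) is contractible
when \(M\) is a shift of a solid abelian group.
For any solid spectrum~\(M\),
it follows that
\(\Map(Q,M)\simeq\varprojlim_{n}\Map(Q,\tau_{\leq n}\tau_{\geq0}M)\)
is contractible.

\section{Solidification via homotopification}\label{s:crit}

In this section,
we give a condition under which
homotopification computes solidification.

\begin{definition}\label{rigid}
  Let \(F\) be a presheaf with values in a presentable \(\infty\)-category.
  Its \emph{homotopification} is the presheaf
  \(LF=\lvert F(\X\times\Delta^{\bullet})\rvert\),
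  where \(\Delta^{n}\) is the topological \(n\)-simplex.
  We call \(F\) \emph{homotopically rigid} if the map
  \begin{equation*}
    \varinjlim_{Z\ni s}LF(Z)\to LF(\{s\})
  \end{equation*}
  is an equivalence
  for every point~\(s\) of every extremally disconnected set~\(S\).
  Here and below,
  \(Z\) runs over the clopen neighborhoods of~\(s\) in~\(S\).
\end{definition}

\begin{theorem}\label{criterion}
  Let \(F\) be an additive, homotopically rigid presheaf of spectra.
  Then \((LF)^{\con}\) is discrete
  and \(F^{\con}\to(LF)^{\con}\) is the solidification map.
  In particular,
  \begin{equation*}
    (F^{\con})^{\sol}\simeq\lvert F(\Delta^{\bullet})\rvert.
  \end{equation*}
\end{theorem}

We prove this in Section~\ref{ss:crit}
and give the basic examples of homotopically rigid presheaves
in Section~\ref{ss:retract}.

\subsection{The criterion}\label{ss:crit}

The first step requires no assumption on~\(F\):

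\begin{proposition}\label{homotopy}
  For any presheaf of spectra~\(F\),
  the map \(F^{\con}\to(LF)^{\con}\)
  becomes an equivalence after solidification.
\end{proposition}

\begin{proof}
  The functor \(\Phi=((\X)^{\con})^{\sol}\)
  is symmetric monoidal and preserves colimits.
  Put \(F_{n}=F(\X\times\Delta^{n})\).
  Since \(LF=\lvert F_{\bullet}\rvert\),
  it is enough to show that \(\Phi\) inverts
  the map \(p\colon F\to F_{n}\) induced by the projection.
  A vertex of~\(\Delta^{n}\) gives a map \(v\colon F_{n}\to F\)
  with \(vp\simeq\id\).

  A contraction \([0,1]\times\Delta^{n}\to\Delta^{n}\) onto that vertex
  induces a map \(F_{n}\to F_{n}(\X\times[0,1])\).
  The functor \(G\mapsto G(\X\times[0,1])\)
  is right adjoint to tensoring with \(\Sph[j([0,1])]\),
  so we obtain a map
  \begin{equation*}
    \Sph[j([0,1])]\otimes F_{n}\to F_{n}
  \end{equation*}
  whose restrictions to the two endpoints are \(\id\) and~\(pv\).
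  The two endpoint maps \(\Sph\to\Sph[j([0,1])]\)
  are sections of the projection,
  which \(\Phi\) inverts by Theorem~\ref{cs}\,\eqref{i:int}.
  They therefore become homotopic under~\(\Phi\),
  and hence \(\Phi(pv)\simeq\id\).
\end{proof}

\begin{lemma}\label{stalk}
  Let \(M\) be a condensed spectrum such that
  \(\varinjlim_{Z\ni s}M(Z)\to M(\{s\})\) is an equivalence
  for every point~\(s\) of every extremally disconnected set~\(S\).
  Then \(M\) is discrete.
\end{lemma}

\begin{proof}
  Let \(D\) be the discrete spectrum \(M(*)\)
  and \(N\) the cofiber of the canonical map \(D\to M\).
  Both \(D\) and~\(M\) satisfy the hypothesis
  and they agree at the point,
  so \(\varinjlim_{Z\ni s}N(Z)\) vanishes for all~\(S\) and~\(s\).
  Thus any class in \(\pi_{n}N(S)\)
  vanishes on a neighborhood of each point.
  By compactness,
  it vanishes on each member of a finite clopen partition of~\(S\),
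  and by additivity it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
  The presheaf \(LF\) is additive since \(F\) is,
  so \((LF)^{\con}\) is its restriction.
  This is discrete by Lemma~\ref{stalk}
  and hence solid.
  Now apply Proposition~\ref{homotopy}.
\end{proof}

\begin{remark}\label{mult}
  Since \(\Delta^{\op}\) is sifted,
  \(L\) is symmetric monoidal on presheaves of spectra
  and \(F\to LF\) is a symmetric monoidal transformation.
  The equivalence of Theorem~\ref{criterion}
  thus respects ring and module structures.
\end{remark}

\subsection{Neighborhood retracts}\label{ss:retract}

All the presheaves we need are built from the following ones:

\begin{proposition}\label{retract}
  Let \(U\) be an open subset of a real topological vector space~\(W\)
  and let \(Y\subset U\) be a retract of~\(U\).
  Then \(j(Y)\) is homotopically rigid as a presheaf of animas.
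\end{proposition}

\begin{proof}
  We show that the map of simplicial sets
  \begin{equation*}
    \varinjlim_{Z\ni s}\C(Z\times\Delta^{\bullet};Y)
    \to\C(\{s\}\times\Delta^{\bullet};Y)
  \end{equation*}
  is a trivial Kan fibration.
  It is surjective on vertices.
  For \(n\geq1\), identify \(\Delta^{n}\) with the unit ball~\(D^{n}\).
  A lifting problem then consists of continuous maps
  \(f\colon Z\times\partial D^{n}\to Y\), for some~\(Z\),
  and \(g\colon D^{n}\to Y\)
  with \(f(s,\X)=g\rvert_{\partial D^{n}}\).
  Define \(h\colon Z\times D^{n}\to W\) by
  \begin{equation*}
    h(z,tx)=g(tx)+t\bigl(f(z,x)-g(x)\bigr)
    \qquad(t\in[0,1],\ x\in\partial D^{n}).
  \end{equation*}
  This is well defined,
  and it is continuous because
  \(Z\times[0,1]\times\partial D^{n}\to Z\times D^{n}\) is a quotient map.
  It extends~\(f\) and satisfies \(h(s,\X)=g\).
  As \(D^{n}\) is compact and \(U\) is open,
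  \(h\) lands in~\(U\) after we shrink~\(Z\).
  Its composite with the retraction \(U\to Y\)
  solves the lifting problem.
\end{proof}

\begin{lemma}\label{formal}
  Homotopically rigid presheaves are closed under colimits.
  If a functor~\(G\) between presentable \(\infty\)-categories
  preserves sifted colimits,
  then \(L(G\circ F)\simeq G\circ LF\),
  and \(G\circ F\) is homotopically rigid whenever \(F\) is.
  The converse holds if \(G\) is also conservative.
\end{lemma}

\begin{proof}
  Both sides of the map in Definition~\ref{rigid}
  are sifted colimits of values of~\(F\).
\end{proof}

\section{Comparison with semitopological
  \texorpdfstring{\(K\)}{K}-theory}\label{s:st}

In this section,
we prove Theorem~\ref{alg}.
It turns out to use almost nothing about \(K\)-theory.
We write \(\Cat{CAlg}_{\FF}\)
for the ordinary category of commutative \(\FF\)-algebras.

\begin{theorem}\label{finitary}
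  Let \(E\colon\Cat{CAlg}_{\FF}\to\Cat{Sp}\) be a functor
  preserving filtered colimits and finite products.
  Then the solidification of \(S\mapsto E(\C(S;\FF))\)
  is the discrete spectrum
  \(\lvert E(\C(\Delta^{\bullet};\FF))\rvert\).
\end{theorem}

\begin{proof}
  The presheaf \(E(\C(\X;\FF))\) is additive.
  By Theorem~\ref{criterion},
  it remains to see that it is homotopically rigid.
  We prove this for every~\(E\) that preserves filtered colimits.

  Such functors are the same as
  arbitrary functors on finitely presented algebras
  \cite[Proposition~5.3.5.10]{HTT}.
  Hence they are generated under colimits
  by the shifts of \(\Sph[\Hom(R,\X)]\)
  with \(R=\FF[T_{1},\dots,T_{n}]/(f_{1},\dots,f_{m})\).
  By Lemma~\ref{formal},
  we need only consider the presheaf of sets
  \begin{equation*}
    \Hom(R,\C(\X;\FF))=j(Y),
  \end{equation*}
  where \(Y\subset\FF^{n}\) is the common zero set of the~\(f_{i}\).
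  A real algebraic set is locally contractible
  by its local conic structure~\cite[Theorem~9.3.6]{BCR},
  and a locally compact, locally contractible subset of a Euclidean space
  is a neighborhood retract~\cite[IV.8.12]{Dold}.
  So Proposition~\ref{retract} applies to~\(Y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
  Apply Theorem~\ref{finitary} to \(E(R)=K(A\otimes_{\FF}R)\),
  where for a category~\(A\) the tensor product means
  \(A\otimes_{\Perf(\FF)}\Perf(R)\).
  The hypotheses hold because nonconnective \(K\)-theory
  preserves filtered colimits and finite products;
  see~\cite{BGT} for the case of categories.
\end{proof}

\begin{remark}
  For \(\FF=\CC\),
  the functor \(E\mapsto\lvert E(\C(\Delta^{\bullet};\CC))\rvert\)
  preserves colimits
  and sends \(\Sph[\Hom(R,\X)]\)
  to the suspension spectrum of the singular complex of~\(Y\),
  naturally in~\(R\).
  These properties define Blanc's topological realization,
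  so our \(K^{\st}\) agrees with his.
\end{remark}

\section{Comparison with operator
  \texorpdfstring{\(K\)}{K}-theory}\label{s:op}

In this section,
we prove Theorem~\ref{ban}.
We treat the connective statement in Section~\ref{ss:cn}
and the periodic one in Section~\ref{ss:bott}.
Throughout, \(A\) is a (unital) Banach algebra over~\(\FF\).

We use the standard model of operator \(K\)-theory.
Finitely generated projective \(A\)-modules
form a topologically enriched groupoid,
where \(\Iso_{A}(P,Q)\) has the norm topology.
Its classifying anima is an \(\E_{\infty}\)-monoid under direct sum,
whose group completion is \(\tau_{\geq0}K^{\tp}(A)\).
The tensor product makes this a module
over \(\tau_{\geq0}K^{\tp}(\FF)\), which is \(\ko\) or~\(\ku\),
and \(K^{\tp}(A)\) is obtained from it by inverting~\(\beta\).
See, e.g.,~\cite[Section~2]{AS}.\footnote{In~\cite[Proposition~6.2]{Aoki},
  the functor \(\tau_{\geq0}K^{\tp}\) is instead singled out
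  by its~\(\pi_{0}\), homotopy invariance, and excision.
  The standard model has these properties
  (see~\cite[Theorem~A]{AS}),
  so the two conventions agree.}

\subsection{The connective part}\label{ss:cn}

For a compactum~\(X\),
let \(V(X)\) be the groupoid
of finitely generated projective \(\C(X;A)\)-modules.
It is an \(\E_{\infty}\)-monoid under direct sum,
and \(K^{\cn}(\C(X;A))=V(X)^{\gp}\).

Let \(V'(X)\) be the groupoid
whose objects are finitely generated projective \(A\)-modules
and whose morphisms from~\(P\) to~\(Q\)
are continuous maps \(X\to\Iso_{A}(P,Q)\).
By definition,
\(\lvert V'(\Delta^{\bullet})\rvert\)
is the classifying anima of the enriched groupoid above,
so that
\begin{equation}\label{e:top}
  \lvert V'(\Delta^{\bullet})\rvert^{\gp}=\tau_{\geq0}K^{\tp}(A).
\end{equation}
Base change gives a functor \(V'(X)\to V(X)\).
It is fully faithful:
A homomorphism between the base changes of~\(P\) and~\(Q\)
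is a continuous map \(X\to\Hom_{A}(P,Q)\),
and by the continuity of inversion,
it is invertible exactly when all its values are.

\begin{proposition}\label{vect}
  The map \(V'(\Delta^{n})\to V(\Delta^{n})\)
  is an equivalence for \(n\geq0\),
  and \(V\) is homotopically rigid as a presheaf of animas.
\end{proposition}

Both assertions follow from the usual fact
that nearby idempotents are conjugate:

\begin{lemma}\label{idem}
  Let \(T\) and~\(X\) be compacta, \(t\in T\), and \(P\in V(T\times X)\).
  Then \(t\) has a closed neighborhood~\(T'\)
  such that \(P\rvert_{T'\times X}\) is isomorphic
  to the pullback of \(P\rvert_{\{t\}\times X}\)
  along the projection \(T'\times X\to X\).
\end{lemma}

\begin{proof}
  Write \(P\) as the image of
  an idempotent \(e\colon T\times X\to\Mat_{r}(A)\).
  Put \(e_{0}(t',x)=e(t,x)\) and
  \(u=ee_{0}+(1-e)(1-e_{0})\).
  Then \(eu=ue_{0}\), and \(u=1\) on \(\{t\}\times X\).
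  As \(X\) is compact and \(\GL_{r}(A)\) is open,
  \(u\) is invertible on \(T'\times X\) for small~\(T'\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vect}]
  Pull back \(P\in V(\Delta^{n})\)
  along a contraction \([0,1]\times\Delta^{n}\to\Delta^{n}\).
  By Lemma~\ref{idem},
  the isomorphism class of its restriction to \(\{t\}\times\Delta^{n}\)
  is locally constant in~\(t\), hence constant.
  So \(P\) comes from~\(A\),
  which proves the first assertion.

  By the first assertion and Lemma~\ref{idem},
  any object of \(V(Z\times\Delta^{n})\) comes from~\(A\)
  after we shrink~\(Z\) around~\(s\).
  Hence the fully faithful functor
  \begin{equation*}
    \varinjlim_{Z\ni s}V'(Z\times\Delta^{n})
    \to\varinjlim_{Z\ni s}V(Z\times\Delta^{n})
  \end{equation*}
  is also an equivalence.
  It therefore suffices to show that \(V'\) is homotopically rigid.
  On nonempty compacta, which are the only ones that matter here,
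  we have
  \begin{equation*}
    V'\simeq\coprod_{P}Bj(\Aut_{A}(P))
    \simeq\coprod_{P}\ \varinjlim_{[m]\in\Delta^{\op}}j(\Aut_{A}(P)^{m}),
  \end{equation*}
  where \(P\) runs over isomorphism classes.
  Since \(\Aut_{A}(P)^{m}\) is open in the Banach space \(\End_{A}(P)^{m}\),
  we conclude by Proposition~\ref{retract} and Lemma~\ref{formal}.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{ban}]
  The forgetful functor from \(\E_{\infty}\)-monoids to animas
  is conservative and preserves sifted colimits.
  Group completion,
  as a functor from \(\E_{\infty}\)-monoids to spectra,
  is a left adjoint.
  So by Proposition~\ref{vect} and Lemma~\ref{formal},
  the additive presheaf \(K^{\cn}(\C(\X;A))=V^{\gp}\)
  is homotopically rigid.
  Theorem~\ref{criterion} now shows that
  \(K^{\cn}(A)^{\sol}\) is discrete,
  and with~\eqref{e:top} it gives
  \begin{equation}\label{e:cn}
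    K^{\cn}(A)^{\sol}
    \simeq\lvert V(\Delta^{\bullet})^{\gp}\rvert
    \simeq\lvert V(\Delta^{\bullet})\rvert^{\gp}
    \simeq\lvert V'(\Delta^{\bullet})\rvert^{\gp}
    =\tau_{\geq0}K^{\tp}(A).
  \end{equation}
  Each of these equivalences is natural in~\(A\).
\end{proof}

\begin{remark}
  The norm played no role beyond ensuring that
  each \(\GL_{r}(A)\) is open in \(\Mat_{r}(A)\)
  and has continuous inversion.
  The proof thus applies to any Hausdorff topological \(\FF\)-algebra
  with these two properties,
  locally convex or not;
  compare~\cite[Theorem~4.1]{Aoki}.
\end{remark}

\subsection{Inverting the Bott element}\label{ss:bott}

Let \(R\) be the connective condensed \(\E_{\infty}\)-ring \(K^{\cn}(\FF)\).
The tensor product makes \(K^{\cn}(A)\to K(A)\) a map of \(R\)-modules.
The functor \(V'\to V\) respects tensor products,
and so does group completion~\cite{GGN}.
By Remark~\ref{mult},
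the equivalence~\eqref{e:cn} therefore identifies \(R^{\sol}\)
with the ring \(\ko\) or~\(\ku\)
and is linear over that ring.
In particular,
\(\beta\) acts on the solidification of any \(R\)-module.

\begin{lemma}\label{bott}
  If \(M\) is an \(R\)-module with \(\pi_{n}M=0\) for \(n\geq0\),
  then \(M^{\sol}[\beta^{-1}]=0\).
\end{lemma}

\begin{proof}
  Since \(R\) is connective,
  \(M\simeq\varinjlim_{n}\tau_{\geq-n}M\) as \(R\)-modules,
  and each term is a finite extension of shifts of \(\pi_{0}R\)-modules.
  The functor \((\X)^{\sol}[\beta^{-1}]\) preserves colimits,
  so it suffices to show that it kills any \(\pi_{0}R\)-module~\(N\).

  For an extremally disconnected set~\(S\),
  Lemma~\ref{idem} with \(X=*\) shows that
  a finitely generated projective \(\C(S;\FF)\)-module
  is free on each member of some finite clopen partition.
  Hence the rank identifies \(\pi_{0}R\) with the discrete ring~\(\ZZ\).
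  It follows that \(R^{\sol}\) acts on~\(N^{\sol}\)
  through a ring map \(R^{\sol}\to\ZZ^{\sol}\simeq\ZZ\).
  This map kills~\(\beta\), which has positive degree.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{ban}]
  Applying Lemma~\ref{bott}
  to the cofiber of \(K^{\cn}(A)\to K(A)\)
  and then using~\eqref{e:cn}, we get
  \begin{equation*}
    K(A)^{\sol}[\beta^{-1}]
    \simeq K^{\cn}(A)^{\sol}[\beta^{-1}]
    \simeq(\tau_{\geq0}K^{\tp}(A))[\beta^{-1}]
    =K^{\tp}(A).
  \end{equation*}
  This is discrete, being a colimit of discrete spectra.
\end{proof}

\end{document}
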